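\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\def\wgt{{\rm wgt}}

\begin{document}

\title{Elementary symmetric polynomials and an optimal lower bound for monotone and homogeneous multilinear circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elementary symmetric polynomial of degree $k$ in $n$ variables can be computed from Pascal's recurrence with $O(k(n-k))$ additions and multiplications. A matching lower bound has long been known for monotone branching programs, and Jukna asked whether it holds for arbitrary monotone circuits, where the available bound was of order $n\log k$ for $k\leq n/2$. Here we show that it does, for all $n$ and $k$. The bound holds more generally for homogeneous, syntactically multilinear circuits over any field, and for any polynomial with the same monomials. It also determines, up to a constant factor, the tropical complexity of the sum of the $k$ largest of $n$ numbers and the size of decomposable negation normal forms for cardinality constraints.
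\end{abstract}

\section{Introduction}
\label{sec:in}

The elementary symmetric polynomial $e_k(x_1,\ldots,x_n)$ is the sum of all products of $k$ distinct variables. It is the Schur polynomial of a single column, and it has served as a test case for many models of algebraic computation: see, for example, \cite{BS,CH,CKSV,HY,SS}. Here we are concerned with monotone computation, in which only addition, multiplication and positive constants are allowed. This model was studied by Schnorr~\cite{Schnorr} and Jerrum and Snir~\cite{JS}, and in the case of Schur polynomials by Demmel and Koev~\cite{DK} and Fomin, Grigoriev, Nogneng and Schost~\cite{FGNS}.

The standard monotone algorithm is the recurrence
\begin{equation}\label{eqn-Pascal}
 e_j(x_1,\ldots,x_m)=e_j(x_1,\ldots,x_{m-1})+x_m\,e_{j-1}(x_1,\ldots,x_{m-1})\,,
\end{equation}
which sums the weights of lattice paths crossing a $k\times(n-k)$ rectangle. For $1\leq k\leq n-1$ the number of operations that it uses is
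\begin{equation}\label{eqn-upper}
 k(n-k)+(k-1)(n-k+1)\ \leq\ 3k(n-k)\,.
\end{equation}
If arbitrary complex constants are allowed, then the fast Fourier transform reduces this to $O(n\log^2n)$.

A theorem of Markov~\cite{Markov} from 1962 shows that (\ref{eqn-Pascal}) is optimal among monotone algorithms that multiply by only one variable at a time. Jukna~\cite{Jukna} asked whether a lower bound of order $kn$, with $k\leq n/2$, holds for all monotone circuits. The best earlier bound known to us is that of Baur and Strassen~\cite{BS}, which is of order $n\log k$ and makes no use of monotonicity. We answer the question affirmatively: the order of magnitude in (\ref{eqn-upper}) cannot be improved for any $n$ and $k$. This determines the monotone complexity of one-column Schur polynomials up to a constant factor. It does not decide whether all Schur polynomials have monotone circuits of polynomial size, a problem raised in~\cite{FGK}.

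The closest earlier work in method is that of Raz, Shpilka and Yehudayoff~\cite{RSY} and Alon, Kumar and Volk~\cite{AKV} on multilinear circuits. From the former we take the idea of computing all first derivatives and sharing each gate among the variables that it omits. From the latter we take the use of a lemma of Heged\H{u}s~\cite{Hegedus} to unbalance many sets at once. Their bounds require polynomials of full rank across every balanced partition of the variables, and so do not apply to $e_k$, whose rank across any partition is at most $k+1$. In place of rank we use a weighting of gates by a random set whose density is itself random, together with a covering lemma for the $k$-subsets of a set.

The paper is organised as follows. Section~\ref{sec:circuits} defines the classes of circuits. In Section~\ref{sec:bounds} we recall the known bounds and state our main result, Theorem~\ref{the-main}. Circuits for derivatives are constructed in Section~\ref{sec:der} and their gates are weighted in Section~\ref{sec:wgt}. Section~\ref{sec:cover} reduces the estimation of the total weight to a covering problem, which is solved in Section~\ref{sec:avoid}. The proof is completed in Section~\ref{sec:main}, and its consequences are drawn in Section~\ref{sec:cor}. An Addendum obtains an explicit constant for $e_k$ over the complex numbers, and an Appendix proves the form of Heged\H{u}s's lemma that we use.

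\section{Monotone and homogeneous multilinear circuits}
\label{sec:circuits}

A \emph{circuit} over a field, in variables $x_u$ indexed by a finite set $U$, is a directed acyclic graph with nodes of two kinds. An \emph{input} is labelled by a variable or a non-zero constant. A \emph{gate} is labelled by $+$ or $\times$ and has two incoming wires, whose tails are its \emph{children}. Each node $v$ computes a polynomial $f_v$ in the evident way. The \emph{size} is the number of gates. Unless stated otherwise there is a single output node, and every node has a directed path to it. A real circuit is \emph{monotone} if its constants are positive.

Let $V(v)$ be the set of $u\in U$ for which some input labelled $x_u$ has a directed path, possibly of length zero, to $v$. Let
\begin{equation}
 M(v)=U\setminus V(v)
\end{equation}
index the variables missing at $v$.

\begin{Definition}\label{def-hm}
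A circuit is \emph{homogeneous multilinear} if its nodes can be assigned degrees $d(v)$ in such a way that:
\begin{enumerate}
\item constants have degree $0$ and variables have degree $1$;
\item a sum gate has the same degree as each of its children;
\item a product gate with children $v,v'$ has degree $d(v)+d(v')$, and $V(v)\cap V(v')=\emptyset$.
\end{enumerate}
\end{Definition}

Thus multilinearity is meant in the syntactic sense. In such a circuit $f_v$ is a linear combination of monomials $x^T=\prod_{u\in T}x_u$ with $T\subseteq V(v)$ and $|T|=d(v)$.

\begin{Definition}
A polynomial in the variables indexed by $U$ is \emph{full of degree $k$} if it has the form $\sum_{T\subseteq U,\,|T|=k}\alpha_T\,x^T$ with every $\alpha_T$ non-zero.
\end{Definition}

Every monotone circuit for a full polynomial $f$ is homogeneous multilinear. Indeed, for each node $v$ we have $f=f_vg+h$, where $g\neq0$ and $g,h$ have non-negative coefficients. Hence $f_v$ is homogeneous and multilinear. Since there is no cancellation, every variable indexed by $V(v)$ occurs in $f_v$, and the conditions of Definition~\ref{def-hm} follow.

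For example, when $n=4$ we have the two monotone computations
\begin{align}
 e_2&=\big(x_1x_2+(x_1+x_2)(x_3+x_4)\big)+x_3x_4\,,\label{eqn-ex1}\\
 e_2&=\tfrac12\big((x_1+x_2)(x_3+x_4)+(x_1+x_3)(x_2+x_4)+(x_1+x_4)(x_2+x_3)\big)\,.\label{eqn-ex2}
\end{align}
The second shows what a lower bound has to allow for. A circuit need not respect any one ordering or splitting of the variables, and it may produce the same monomial several times.

\section{Bounds for elementary symmetric polynomials}
\label{sec:bounds}

We begin with three known results. The first is the arithmetic form of Markov's theorem on switching networks for threshold functions.

\begin{Theorem}[Markov~\cite{Markov}]
Let the edges of an acyclic directed network be labelled by variables or by $1$. If the products of the labels along its source-to-sink paths are precisely the monomials of $e_k(x_1,\ldots,x_n)$, then at least $k(n-k+1)$ edges are labelled by variables.
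\end{Theorem}

\begin{Theorem}[Baur and Strassen~\cite{BS}]
For $2\leq k\leq n/2$, every circuit over $\mathbb C$ for $e_k(x_1,\ldots,x_n)$ has size $\Omega(n\log k)$.
\end{Theorem}

\begin{Theorem}[Chatterjee and Hrube\v{s}~\cite{CH}]
For $2\leq k\leq n/2$, every homogeneous circuit in non-commuting variables for $\sum_{i_1<\cdots<i_k}x_{i_1}\cdots x_{i_k}$ has size $\Omega(kn)$.
\end{Theorem}

For formulae, in which no intermediate result may be used twice, superpolynomial bounds are due to Shamir and Snir~\cite{SS} in the monotone case and to Hrube\v{s} and Yehudayoff~\cite{HY} in the homogeneous multilinear case. Our result concerns circuits in commuting variables, with no restriction on their shape.

\begin{Theorem}\label{the-main}
There is an absolute constant $c>0$ with the following property. Let $1\leq k\leq n-1$, and let $f$ be a full polynomial of degree $k$ in $n$ variables over any field. Then every homogeneous multilinear circuit for $f$, and in particular every monotone circuit for $f$, has size at least
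\begin{equation}
 c\,k(n-k)\,.
\end{equation}
\end{Theorem}

The proof occupies Sections~\ref{sec:der}--\ref{sec:main}.

\section{Circuits for derivatives}
\label{sec:der}

Our first step replaces one polynomial by $n$ polynomials, each missing a different variable. The construction is that of Baur and Strassen~\cite{BS}, and its compatibility with multilinearity was established in~\cite{RSY}. We include the proof because we need homogeneity as well.

\begin{Lemma}\label{lem-der}
Let $f$ have degree $k$, involve each of $x_1,\ldots,x_n$, and be computed by a homogeneous multilinear circuit of size $s\geq1$. Then there is a homogeneous multilinear circuit of size at most $4s$ with outputs $o_1,\ldots,o_n$ such that $o_i$ computes $\partial f/\partial x_i$ and $i\notin V(o_i)$.
\end{Lemma}

\begin{proof}
We may assume that each variable labels exactly one input. Working backwards from the output, we associate a node $v^*$ with every original node $v$, in such a way that
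\begin{equation}\label{eqn-star}
 V(v^*)\cap V(v)=\emptyset\quad\hbox{and}\quad d(v^*)=k-d(v)\,.
\end{equation}
For the output, $v^*$ is the constant $1$. For any other $v$, let $v^*$ be the sum of one term for each wire from $v$ to an original gate $w$. The term is $w^*$ if $w$ is a sum gate, and is $w^*\times v'$ if $w$ is a product gate whose other child is $v'$.

Since $V(w^*)$ is disjoint from $V(w)$, it is disjoint from $V(v)$, and in the second case also from $V(v')$. Moreover $V(v')$ is disjoint from $V(v)$. Each term has degree $k-d(v)$. Thus the new gates obey Definition~\ref{def-hm}, and (\ref{eqn-star}) holds. By the chain rule we may take $o_i=v^*$, where $v$ is the input labelled $x_i$.

There are $2s$ original wires, so at most $2s$ product gates are added. At least $s$ original nodes differ from the output, and each needs one addition fewer than its number of outgoing wires. Hence at most $s$ sum gates are added.
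\end{proof}

\section{Weights of gates}
\label{sec:wgt}

We now consider one derivative at a time. Let $\Gamma$ be a homogeneous multilinear circuit computing a full polynomial of degree $\kappa$ in the variables indexed by $U$, and suppose that
\begin{equation}\label{eqn-mu}
 \mu=\min(\kappa,|U|-\kappa)\geq1\,.
\end{equation}
This notation is retained for the rest of the paper.

\begin{Definition}
The \emph{weight} of a gate $v$ of $\Gamma$ is
\begin{equation}
 \wgt(v)=\frac1{|M(v)|+1}\,,
\end{equation}
and $\wgt(\Gamma)$ is the sum of the weights of all its gates. Given any $S\subseteq U$, the gate $v$ is \emph{active} if
\begin{equation}\label{eqn-active}
 |S\cap M(v)|=\kappa-d(v)\,.
\end{equation}
The number of active gates is denoted by $a(S)$.
\end{Definition}

It is essential that $S$ is not required to have size $\kappa$. The output gate is always active, so that $a(S)\geq1$. For the circuit (\ref{eqn-ex1}) and $S=\{1,2,3\}$ the definition gives:
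\begin{equation}
\begin{array}{|l|c|c|c|c|}
\hline
\hbox{Gate $v$}&M(v)&\kappa-d(v)&\wgt(v)&\hbox{Active}\\
\hline
x_1+x_2&\{3,4\}&1&1/3&\hbox{yes}\\
x_3+x_4&\{1,2\}&1&1/3&\hbox{no}\\
x_1x_2&\{3,4\}&0&1/3&\hbox{no}\\
x_3x_4&\{1,2\}&0&1/3&\hbox{no}\\
\hbox{each of the other three}&\emptyset&0&1&\hbox{yes}\\
\hline
\end{array}
\end{equation}

\begin{Lemma}\label{lem-wgt}
There is a set $S\subseteq U$ with $a(S)\leq\wgt(\Gamma)$.
\end{Lemma}

\begin{proof}
Choose $\theta$ uniformly from $[0,1]$, and then place each element of $U$ in $S$ independently with probability $\theta$. For any set $M\subseteq U$ of size $m$ and any $0\leq j\leq m$, the probability that $|S\cap M|=j$ is
\begin{equation}
 \int_0^1\binom mj\theta^j(1-\theta)^{m-j}\,d\theta=\frac1{m+1}\,.
\end{equation}
Hence $v$ is active with probability at most $\wgt(v)$, and the expectation of $a(S)$ is at most $\wgt(\Gamma)$.
\end{proof}

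With $\theta$ fixed at $1/2$ the corresponding probability could be of order $m^{-1/2}$, which would be too large for our purposes.

\section{Covering result}
\label{sec:cover}

Our aim is to show that $a(S)$ is large for every $S$. Fix $S$, put $a=a(S)$, and list the tails of the wires entering active gates as $v_1,\ldots,v_{2a}$, with repetitions allowed. We first discard a small set of variables so that Hall's marriage theorem becomes applicable.

\begin{Lemma}\label{lem-Hall}
There is a set $B\subseteq U$ with the following property. Let $W=U\setminus B$, and let $J$ be the set of $j$ for which both $V(v_j)$ and $M(v_j)$ meet $W$. Then
\begin{equation}\label{eqn-BJ}
 |B|+2|J|\leq4a\,,
\end{equation}
and the $2|J|$ sets $V(v_j)\cap W$ and $M(v_j)\cap W$, for $j\in J$, have a system of distinct representatives.
\end{Lemma}

\begin{proof}
Consider the list of all $4a$ sets $V(v_j)$ and $M(v_j)$. Let $\nu(B)$ be the number of its members contained in $B$, and choose $B$ to maximise $\nu(B)-|B|$. Comparison with the empty set gives $|B|\leq\nu(B)$. Since $2|J|\leq4a-\nu(B)$, we obtain (\ref{eqn-BJ}).

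Any $t$ members of the list that are not contained in $B$ have at least $t$ elements of $W$ in their union, since otherwise adding this union to $B$ would increase $\nu(B)-|B|$. This is Hall's condition.
\end{proof}

Put $\kappa'=\kappa-|S\cap B|$. Then $|W|-\kappa'=|U|-\kappa-|B\setminus S|$, so that
\begin{equation}\label{eqn-room}
 \min(\kappa',|W|-\kappa')\ \geq\ \mu-|B|\ \geq\ \mu-4a\,.
\end{equation}

\begin{Theorem}\label{the-cover}
Suppose that $4a<\mu$. For $j\in J$ let $F_j=V(v_j)\cap W$ and $c_j=d(v_j)-|S\cap B\cap V(v_j)|$. Then every $T\subseteq W$ of size $\kappa'$ satisfies
\begin{equation}\label{eqn-cover}
 |T\cap F_j|=c_j\quad\hbox{for some $j\in J$}\,.
\end{equation}
\end{Theorem}

\begin{proof}
By (\ref{eqn-room}) we have $T\neq\emptyset$ and $|W|\geq2$. The set $R=(S\cap B)\cup T$ has size $\kappa$. Say that a node $v$ \emph{carries} $R$ if $x^{R\cap V(v)}$ has a non-zero coefficient in $f_v$. In that case
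\begin{equation}\label{eqn-carry}
 |R\cap V(v)|=d(v)\,.
\end{equation}
Say that $v$ is \emph{wide} if $W\subseteq V(v)$, or equivalently $M(v)\subseteq B$.

Since the output polynomial is full, the output is wide and carries $R$. We may therefore choose a wide node $w$ carrying $R$, none of whose children has both these properties. As $|W|\geq2$, the node $w$ is a gate. The sets $S$ and $R$ agree on $B\supseteq M(w)$, so (\ref{eqn-carry}) gives
\[
 |S\cap M(w)|=|R\cap M(w)|=\kappa-d(w)\,.
\]
Thus $w$ is active, and its children are among the $v_j$.

If $w$ is a sum gate, then $x^{R\cap V(w)}$ occurs in $f_v$ for some child $v$. This child carries $R$, and $T\subseteq V(v)$. Hence $V(v)$ meets $W$. So does $M(v)$, because $v$ is not wide.

If $w$ is a product gate, then the variable sets of its children partition $V(w)$, and both children carry $R$. Neither is wide, so each of these two sets contains some but not all of $W$.

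In either case some $v_j$ with $j\in J$ carries $R$. For this node, (\ref{eqn-carry}) is the required equation (\ref{eqn-cover}).
\end{proof}

It remains to show that a covering of the form (\ref{eqn-cover}) needs many equations.

\section{Avoiding prescribed intersection sizes}
\label{sec:avoid}

If the size of $T$ were unrestricted, the following lemma would be a statement about covering the Boolean cube by hyperplanes with non-negative coefficients, of the kind studied by Linial and Radhakrishnan~\cite{LR} and Saxton~\cite{Saxton}. The difficulty is to attain one prescribed size. We show that only a few sizes can fail, but that a single failure would force many others.

\begin{Lemma}\label{lem-avoid}
There is an absolute constant $C>0$ with the following property. Let $r\geq1$, and let $F_j$, for $j\in J$, be at most $r$ subsets of a finite set $W$ such that the $2|J|$ sets $F_j$ and $W\setminus F_j$ have a system of distinct representatives. Let $c_j$ and $\kappa'$ be integers with
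\begin{equation}\label{eqn-Cr}
 \min(\kappa',|W|-\kappa')\geq Cr\,.
\end{equation}
Then some $T\subseteq W$ of size $\kappa'$ satisfies $|T\cap F_j|\neq c_j$ for all $j\in J$.
\end{Lemma}

We need two auxiliary facts. The first is a form of the lemma of Heged\H{u}s~\cite{Hegedus} used in~\cite{AKV}, and is proved in the Appendix. We write $P(Z)$ for the value of a polynomial $P$ at the indicator vector of a set $Z$.

\begin{Lemma}\label{lem-H}
Let $p$ be a prime, let $r\leq t<p$, and let $P$ be a polynomial of degree at most $r$ with integer coefficients. If $P$ vanishes on all sets of size $t$, then $P(Z)\equiv0\pmod p$ for all sets $Z$ of size $t+p$.
\end{Lemma}

\begin{Lemma}\label{lem-primes}
There is an integer $D_0\geq3$ such that for every integer $D\geq D_0$ the interval $(4D,5D]$ contains at least two primes, and the greatest common divisor $g$ of the differences of the primes in it is at most $6$.
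\end{Lemma}

\begin{proof}
By the prime number theorem the interval contains $(1+o(1))D/\log D$ primes. In particular $g\leq2\log D$ for large $D$. All these primes lie in one residue class modulo $g$. By the Brun--Titchmarsh inequality~\cite{MV}, an interval of length $D>g$ contains at most $2D/(\varphi(g)\log(D/g))$ primes from such a class, where $\varphi$ is Euler's function. Hence $\varphi(g)\leq2$ for large $D$, and so $g\leq6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-avoid}]
Put $C=8D_0$, $D=D_0r$ and $N=8D=Cr$. Choose a set $X\subseteq W$ of size $N$ containing all the representatives, and a set $T_0\subseteq W\setminus X$ of size $\kappa'-r$. Both choices are possible by (\ref{eqn-Cr}). We look for $T$ in the form $T_0\cup Z$ with $Z\subseteq X$ and $|Z|=r$.

Let $G_j$ be whichever of $X\cap F_j$ and $X\setminus F_j$ is smaller, taking either in case of a tie. When $|Z|=r$, the condition $|T\cap F_j|\neq c_j$ is equivalent to $|Z\cap G_j|\neq b_j$ for a certain integer $b_j$. We discard those $j$ for which $b_j$ lies outside $[0,|G_j|]$, since their conditions hold automatically. The remaining sets $G_j$ have size at most $4D$ and have distinct representatives $u_j\in G_j$.

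Call a set $Z\subseteq X$, now of any size, \emph{good} if
\begin{equation}\label{eqn-P}
 P(Z)=\prod_j\big(|Z\cap G_j|-b_j\big)
\end{equation}
is non-zero. Call an integer $t$ \emph{bad} if there is no good set of size $t$. We must show that $r$ is not bad.

First, at most $r$ integers in $[0,N-r]$ are bad. To see this, start with $Z=\emptyset$ and add one element at a time. If $Z$ is not good, select a $j$ with $|Z\cap G_j|=b_j$ and add $u_j$. If $Z$ is good, add an element that is not one of the $u_j$, stopping if there is none. Once $u_j$ has been added we have $|Z\cap G_j|>b_j$ at all later stages. Thus each $j$ is selected at most once, and $u_j$ is available when it is needed. The process meets every size from $0$ to $N-r$, and at most $r$ of the sets that it meets are not good.

Second, let $p$ be a prime in $(4D,5D]$ and let $r\leq t\leq r+2D$. We claim that
\begin{equation}\label{eqn-shift}
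 \hbox{$t$ is bad if and only if $t+p$ is bad.}
\end{equation}
Each factor of (\ref{eqn-P}) has absolute value at most $4D<p$. Hence $Z$ is good if and only if $P(Z)\not\equiv0\pmod p$. The polynomial $P$ has degree at most $r$, and $r\leq t<p$, so Lemma~\ref{lem-H} gives the forward implication. For the converse put $t'=N-t-p$. Then $t'\geq D-r\geq r$ and $t'<4D<p$. Applying Lemma~\ref{lem-H} to $Z\mapsto P(X\setminus Z)$, with $t'$ in place of $t$, completes the proof of (\ref{eqn-shift}).

Finally, consider the sequence of length $2D+1$ that records which of $r,r+1,\ldots,r+2D$ are bad. If $t$ and $t+p-p'$ both lie in this range, for primes $p>p'$ in $(4D,5D]$, then by (\ref{eqn-shift}) each is bad exactly when $t+p$ is bad. The sequence therefore has every such difference $p-p'<D$ as a period. By the theorem of Fine and Wilf~\cite{FW}, a sequence with periods $q$ and $q'$ and length at least $q+q'$ has period $\gcd(q,q')$. Repeated use of this and Lemma~\ref{lem-primes} shows that our sequence has a period $g\leq6$.

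If $r$ were bad, there would thus be at least $\lfloor D/3\rfloor+1>r$ bad integers in $[r,r+2D]\subseteq[0,N-r]$. This contradicts the first step.
\end{proof}

\section{The lower bound}
\label{sec:main}

The last three sections combine to give a weighted bound for a single polynomial.

\begin{Theorem}\label{the-wgt}
With $\Gamma$ and $\mu$ as in Section~\ref{sec:wgt} and $C$ as in Lemma~\ref{lem-avoid}, we have
\begin{equation}
 \wgt(\Gamma)\geq\frac{\mu}{2C+4}\,.
\end{equation}
\end{Theorem}

\begin{proof}
Otherwise Lemma~\ref{lem-wgt} provides a set $S$ for which $a=a(S)$ satisfies $(2C+4)a<\mu$. Then $4a<\mu$, so Theorem~\ref{the-cover} applies. By Lemma~\ref{lem-Hall} and (\ref{eqn-room}), Lemma~\ref{lem-avoid} also applies, with $r=2a$. Their conclusions contradict one another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the-main}]
Let $s$ be the size of the circuit. A circuit involving $n$ variables has at least $n-1$ gates, which deals with the case $k=1$. Let $2\leq k\leq n-1$, and form the circuit of Lemma~\ref{lem-der}. Let $\Gamma_i$ consist of those nodes that have a directed path to $o_i$. This is a homogeneous multilinear circuit in the variables indexed by $U_i=\{1,\ldots,n\}\setminus\{i\}$. It computes $\partial f/\partial x_i$, which is full of degree $k-1$ in these variables. The corresponding value of $\mu$ is $\min(k-1,n-k)$.

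A gate $v$ of $\Gamma_i$ has weight
\[
 \frac1{|U_i\setminus V(v)|+1}=\frac1{n-|V(v)|}\,.
\]
It can belong to $\Gamma_i$ only if $i\notin V(v)$, and so for at most $n-|V(v)|$ values of $i$. Its total weight in all the $\Gamma_i$ is therefore at most $1$. It follows that
\begin{equation}\label{eqn-sum}
 4s\ \geq\ \sum_{i=1}^n\wgt(\Gamma_i)\,.
\end{equation}
Theorem~\ref{the-wgt} now gives
\begin{equation}
 s\ \geq\ \frac{n\min(k-1,n-k)}{8C+16}\ \geq\ \frac{k(n-k)}{16C+32}\,,
\end{equation}
as required.
\end{proof}

\section{Corollaries}
\label{sec:cor}

Throughout this section $1\leq k\leq n-1$, and all implied constants are absolute. Theorem~\ref{the-main} and (\ref{eqn-upper}) answer the question of~\cite{Jukna}.

\begin{Corollary}
The least size of a monotone circuit for $e_k(x_1,\ldots,x_n)$ is $\Theta(k(n-k))$.
\end{Corollary}

For the next two results we use an observation of Jerrum and Snir~\cite{JS}. The homogeneous component of lowest degree of the output of a monotone circuit has a monotone circuit of no greater size. To obtain it, one replaces each sum gate whose children have different lowest degrees by the child with the smaller one. The component of highest degree is treated in the same way.

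A $(\max,+)$ circuit has variables and real constants as inputs, and its gates take the maximum or the sum of their children. A $(\min,+)$ circuit is defined similarly.

\begin{Corollary}
The least size of a $(\max,+)$ circuit computing the sum of the $k$ largest of $n$ non-negative numbers is $\Theta(k(n-k))$. The same holds for $(\min,+)$ circuits computing the sum of the $k$ smallest.
\end{Corollary}

\begin{proof}
The upper bounds come from (\ref{eqn-Pascal}). Given a $(\max,+)$ circuit, replace $\max$ by $+$, $+$ by $\times$, and every constant by $1$. Let $A$ be the set of exponent vectors of the resulting polynomial. The original circuit computes $\max_{\alpha\in A}(\alpha\cdot x+\gamma_\alpha)$ for certain constants $\gamma_\alpha$. Scaling $x$ to infinity shows that the sum of the $k$ largest coordinates is $\max_{\alpha\in A}\alpha\cdot x$.

Taking $x$ to be a unit vector gives $\alpha_u\leq1$, and taking $x=(1,\ldots,1)$ gives $|\alpha|\leq k$, where $|\alpha|=\sum_u\alpha_u$. Taking $x$ to be the indicator vector of a $k$-set then shows that this vector lies in $A$. The component of highest degree is therefore full of degree $k$, and Theorem~\ref{the-main} applies.

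In the $(\min,+)$ case the vector $(1,\ldots,1)$ gives $|\alpha|\geq k$. Changing its $u$th coordinate to $0$ gives $|\alpha|-\alpha_u\geq k-1$, so that $\alpha_u\leq1$ whenever $|\alpha|=k$. The vector equal to $1$ on a $k$-set and to $2$ elsewhere then shows that the indicator vector of that set lies in $A$. This time the component of lowest degree is full.
\end{proof}

A decomposable negation normal form, or DNNF~\cite{Darwiche}, is a Boolean circuit whose inputs are literals and whose gates are binary conjunctions and disjunctions, the two children of each conjunction involving disjoint sets of variables.

\begin{Corollary}
The least size of a DNNF expressing that exactly $k$ of $n$ Boolean variables are true is $\Theta(k(n-k))$. The same holds with ``at least'' in place of ``exactly''.
\end{Corollary}

\begin{proof}
The upper bounds follow by counting the true variables one at a time. For the lower bounds, replace disjunctions by sums, conjunctions by products and negative literals by $1$. By decomposability every term in the expansion of the DNNF is consistent and contains no repeated variable. It yields the monomial $x^T$, where $T$ indexes its positive literals. The indicator vector of $T$ satisfies that term, so $|T|\geq k$. Conversely, the indicator vector of any $k$-set $R$ satisfies some term. For this term $T\subseteq R$, and hence $T=R$. Thus the component of lowest degree is full of degree $k$.
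\end{proof}

Finally, homogeneity cannot be omitted from Theorem~\ref{the-main}. One may expand $\prod_{u=1}^n(1+tx_u)$ by splitting the variables into halves and multiplying the two resulting polynomials in $t$ by the fast Fourier transform. Every product of non-constant factors then involves disjoint sets of variables. This gives the following separation.

\begin{Corollary}
Over $\mathbb C$, the polynomial $e_{\lfloor n/2\rfloor}(x_1,\ldots,x_n)$ has syntactically multilinear circuits of size $O(n\log^2n)$, whereas its smallest homogeneous multilinear circuits have size $\Theta(n^2)$.
\end{Corollary}

\section{Addendum}
\label{sec:add}

The constant in Theorem~\ref{the-main} depends on $D_0$. For $e_k$ itself over $\mathbb C$ one can replace Section~\ref{sec:avoid} by a geometric argument that gives an explicit constant. The use of singular points to bound the length of a sum of products follows Kumar~\cite{Kumar} and, in the case of $e_k$, Chatterjee, Kumar, She and Volk~\cite{CKSV}.

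\begin{Theorem}
For $2\leq k\leq n-1$, every homogeneous multilinear circuit over $\mathbb C$ for $e_k(x_1,\ldots,x_n)$, and in particular every monotone circuit for it, has size at least
\begin{equation}
 \tfrac1{16}\,n\min(k-1,n-k)\,.
\end{equation}
\end{Theorem}

\begin{proof}
By (\ref{eqn-sum}) and Lemma~\ref{lem-wgt}, it suffices to show that $a(S)\geq\mu/4$ for every $S$ when $\Gamma$ computes $e_\kappa$. Suppose that $4a<\mu$, and adopt the notation of Section~\ref{sec:cover}. By (\ref{eqn-BJ}) and (\ref{eqn-room}),
\begin{equation}\label{eqn-few}
 2|J|<\min(\kappa',|W|-\kappa')\,.
\end{equation}

Regard $f_v$ as a polynomial in the variables indexed by $B$, and let $g_v$ be its coefficient of $x^{S\cap B\cap V(v)}$. This is either zero or homogeneous of degree $d(v)-|S\cap B\cap V(v)|$. For a wide gate, this number equals $\kappa'$ if and only if the gate is active. We claim that for every wide active gate $w$ there is an expression
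\begin{equation}\label{eqn-sop}
 g_w=\sum_{j\in J}\phi_j\psi_j\,,
\end{equation}
where $\phi_j$ and $\psi_j$ are multilinear in the variables indexed by $F_j$ and $W\setminus F_j$, respectively.

To prove this, associate a fixed product with each $j\in J$. It is $g_{v_j}\cdot1$ if the $j$th wire enters a sum gate, and $g_{v_j}g_{v'}$ if it enters a product gate with other child $v'$. We show by induction that $g_w$ is a linear combination of these products.

If $w$ is a sum gate, then $g_w$ is the sum of $g_v$ over the children $v$ for which $S\cap B\cap V(w)\subseteq V(v)$. Each non-zero such $g_v$ has degree $\kappa'>0$, so $V(v)$ meets $W$. Thus $v$ is either wide and active, or is the tail of a wire indexed by $J$.

If $w$ is a product gate with children $v,v'$, then $g_w=g_vg_{v'}$. When neither child is wide, this is one of our products. When $v$ is wide, $g_{v'}$ is a constant, and $v$ is active unless $g_w=0$. This completes the induction.

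At the output, the left-hand side of (\ref{eqn-sop}) is $e_{\kappa'}$ in the variables indexed by $W$. Replacing each $x_u$ by $x_u/y_u$ and multiplying by $\prod_{u\in W}y_u$ gives
\begin{equation}\label{eqn-E}
 E=\sum_{T\subseteq W,\,|T|=\kappa'}x^Ty^{W\setminus T}=\sum_{j\in J}\Phi_j\Psi_j\,,
\end{equation}
where $\Phi_j$ and $\Psi_j$ are multilinear forms in the pairs $(x_u,y_u)$ indexed by $F_j$ and $W\setminus F_j$.

Set $(x_u,y_u)=(1,1)$ unless $u$ is one of the $2|J|$ representatives of Lemma~\ref{lem-Hall}. There remain $2|J|$ forms on a product of $2|J|$ projective lines. Their multihomogeneous B\'ezout number is the permanent of the matrix recording which pairs belong to which forms, and the representatives show that it is positive. A system with positive B\'ezout number has a solution for generic coefficients~\cite{MS}, and hence for all coefficients by compactness. The forms therefore have a common zero, at which all first derivatives of $E$ vanish by (\ref{eqn-E}).

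Let $I$ be the set of $u$ with $y_u=0$ at this point, and scale the other pairs to $(\xi_u,1)$. Let $\xi$ be the list of the non-zero $\xi_u$, let $m$ be its length, and let $\xi^{(u)}$ be this list with $\xi_u$ omitted. By (\ref{eqn-few}) we have $|I|<\kappa'<m$. The vanishing of $\partial E/\partial x_u$ says that
\begin{equation}\label{eqn-desc}
 e_t(\xi^{(u)})=0\quad\hbox{for every entry $\xi_u$ of $\xi$}\,,
\end{equation}
with $t=\kappa'-|I|-1\geq0$.

Whenever (\ref{eqn-desc}) holds with $1\leq t<m$, summing over $u$ gives $(m-t)e_t(\xi)=0$. The identity $e_t(\xi)=e_t(\xi^{(u)})+\xi_ue_{t-1}(\xi^{(u)})$ then gives (\ref{eqn-desc}) with $t-1$ in place of $t$. Continuing in this way we reach $e_0=0$, a contradiction.
\end{proof}

\appendix
\section{Appendix}

We give a direct proof of Lemma~\ref{lem-H}, which is an immediate consequence of the following congruence.

\begin{Lemma}
Let $p$ be a prime, let $r\leq t<p$, and let $P$ be a polynomial of degree at most $r$ with integer coefficients. Then for every set $Z$ of size $t+p$,
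\begin{equation}
 P(Z)\equiv\sum_{Y\subseteq Z,\ |Y|=t}P(Y)\pmod p\,.
\end{equation}
\end{Lemma}

\begin{proof}
Since $P$ is evaluated only at indicator vectors, it suffices by linearity to take $P=x^L$ with $|L|\leq r$. If $L\not\subseteq Z$, both sides vanish. Otherwise the left-hand side is $1$. Putting $q=t-|L|$, so that $0\leq q<p$, the right-hand side is
\[
 \binom{p+q}{q}=\prod_{i=1}^{q}\frac{p+i}{i}\equiv1\pmod p\,.\qedhere
\]
\end{proof}

\end{document}
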